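\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\B}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}{\textup{(gen)}}
\newcommand{\sym}{\textup{(sym)}}
\newcommand{\alt}{\textup{(alt)}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\title{Tor and Ext modules of determinantal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

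\begin{abstract}
Let $S$ be the coordinate ring of the space of generic, symmetric or alternating complex matrices, and let $A_r$, $A_s$ be two of its determinantal quotients. The modules $\Tor_i^S(A_r,A_s)$ and $\Ext^i_S(A_r,A_s)$ are determined for all $i$, $r$, $s$ and all matrix sizes. They are multiplicity free representations. We give their irreducible constituents, equivariant submodules, minimal generators and associated primes.
\end{abstract}

\maketitle

\section{Introduction}

Lascoux \cite{La} and J\'ozefiak, Pragacz and Weyman \cite{JPW} computed the syzygies of determinantal rings in characteristic zero. Let $S$ be the ring of polynomial functions on generic, symmetric or alternating matrices. Let $A_r=S/\p_r$ be the coordinate ring of the matrices of rank at most $r$ (at most $2r$ in the alternating case). Since $A_0=\C$, their results describe $\Tor^S_i(A_r,A_0)$. The same groups are given by Enright's homology formula for unitarizable highest weight modules \cite{E,EH}, which applies to all modules of covariants of the classical groups. A version of that formula in terms of transposed partitions and Weyl groups of infinite rank was obtained in \cite{CK,CKW} and identified with the original one in \cite{HLT}. A geometric proof is given in \cite{SSW}.

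The next problem is to replace the origin by an arbitrary determinantal variety, that is, to find $\Tor_i^S(A_r,A_s)$ and $\Ext^i_S(A_r,A_s)$. The Tor modules are the homology of the derived intersection of the two varieties. For $r=s$ and $i=1$ one obtains the conormal and the normal module. The structure of $\Tor_1$ follows from the theory of invariant ideals \cite{DEP,Ab,AD,BV}, and the normal module is studied in \cite{KM2}. For maximal minors, higher Ext and Tor modules are investigated by Kleppe and Mir\'o-Roig \cite{KM1,KM3}, in part conjecturally. The modules $\Ext^i_S(S/I,S)$ for invariant ideals $I$ of generic matrices are computed in \cite{RW,Ra}. We know of no earlier answer for general $i$, $r$ and $s$, even at the level of Hilbert series.

Here we solve the problem for all three kinds of matrices. \mbox{Theorems~\ref{main} and~\ref{ext}} list the irreducible constituents without any cancellation, and show that each occurs once. They also say which constituents lie in the submodule generated by a given one. One consequence is the following (Theorem~\ref{ass}). If $c_t$ denotes the codimension of $\p_t$, then for $i<c_r$
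\[
\Ass\Ext^i_S(A_r,A_s)=\{\,\p_t\mid 0\le t\le\min(r,s),\ \ i\ge c_r-c_{r+s-t}\,\}.
\]

The constituents are found by reduction to the diagonal. The tensor product $A_r\otimes A_s$ is a unitarizable module over a classical Lie algebra, so it is completely reducible and Enright's formula applies to each summand. The action of $S$ does not respect these summands. We determine it by an argument of the type used for translation functors (cf.\ \cite[Chapter 7]{Hu}), together with a wall-crossing lemma in the root system of infinite rank.

Section~\ref{pre} recalls the results that we use. Section~\ref{data} contains the combinatorial lemmas. The Tor modules are determined in Section~\ref{tor}, and Section~\ref{appl} treats the Ext modules and the associated primes.

The ground field is $\C$, and $\N=\{1,2,\dots\}$. The transpose of a partition $\alpha$ is written $\alpha'$, so $\alpha'_j$ is the length of its $j$-th column. The $j$-th unit sequence is written $e_j$.

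\section{Preliminaries}\label{pre}

\subsection{Determinantal rings}
We treat three cases at once. In each of them a group $H$ acts on the polynomial ring $S=\Sym(S_1)$.
\[
\begin{array}{c|c|c|c|c|c}
 & \text{dimensions} & S_1 & H & R & c_t\\ \hline
\gen & \dim E=m\le n=\dim E' & E\otimes E' & GL(E)\times GL(E') & m & (m-t)(n-t)\\
\sym & \dim E=n & \Sym^2E & GL(E) & n & \binom{n-t+1}{2}\\
\alt & \dim E=n & \bigwedge^2E & GL(E) & \lfloor n/2\rfloor & \binom{n-2t}{2}
\end{array}
\]
For $0\le t\le R$, let $\p_t$ be generated by the minors of size $t+1$, or by the Pfaffians of size $2t+2$ in case \alt. These are all the $H$-stable primes of $S$. The ring $A_t=S/\p_t$ is a normal Cohen--Macaulay domain of codimension $c_t$. We put $c_t=0$ for $t>R$.

A \emph{shape} is a pair of partitions $\mu=(\mu^+,\mu^-)$ in case \gen, and a partition $\mu$ otherwise. In terms of Schur functors, put
\begin{align*}
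F(\mu)&=\mathbf S_{\mu^+}E\otimes\mathbf S_{\mu^-}E', & \deg\mu&=|\mu^+| &&\text{in case \gen},\\
F(\mu)&=\mathbf S_\mu E, & \deg\mu&=|\mu|/2 &&\text{otherwise}.
\end{align*}
Thus $F(\mu)$ is irreducible, or zero if $\mu$ has too many rows. By Pieri's rule, $S_1\otimes F(\mu)$ is the multiplicity free sum of the $F(\nu)$ for which $\nu$ arises from $\mu$ by a \emph{Pieri step}. Such a step adds one box to each of $\mu^\pm$ in case \gen, two boxes in different columns in case \sym, and two boxes in different rows in case \alt.

For a partition $\alpha$, let $\widetilde\alpha$ be $(\alpha,\alpha)$, $(2\alpha_1,2\alpha_2,\dots)$ or $(\alpha_1,\alpha_1,\alpha_2,\alpha_2,\dots)$ in the three cases. By \cite{DEP,Ab,AD},
\begin{equation}\label{ideals}
S=\bigoplus_\alpha F(\widetilde\alpha),\qquad
S\cdot F(\widetilde\alpha)=\bigoplus_{\beta\supseteq\alpha}F(\widetilde\beta),\qquad
A_t=\bigoplus_{\alpha'_1\le t}F(\widetilde\alpha).
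\end{equation}

\begin{rem}\label{functor}
The modules of covariants defined below, and the Tor modules between them, are direct sums of polynomial functors of $E$ (and $E'$). Multiplication by $S_1$ is a natural transformation. Polynomial functors form a semisimple category whose simple objects are the $F(\mu)$. Hence the multiplicity of $F(\mu)$, and the vanishing of a natural map to $F(\mu)$, can be tested in any dimensions for which $F(\mu)\ne0$.
\end{rem}

\subsection{Modules of covariants}\label{howe}
Let $k\ge0$. In the three cases let $G_k$ be $GL_k$, $O_k$ or $Sp_{2k}$, with natural module $U$, and let $\g$ be $\mathfrak{gl}_{m+n}$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$. We have
\[
\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \g_{-1}=S_1^*,\quad \g_0=\operatorname{Lie}H,\quad \g_1=S_1 .
\]
Put $P_k=\Sym(E\otimes U\oplus U^*\otimes E')$ in case \gen, and $P_k=\Sym(E\otimes U)$ otherwise. The following facts are Howe duality \cite{Ho,KV}.

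The algebra $\g$ acts on $P_k$ and commutes with $G_k$. Here $\g_1$ multiplies by the quadratic invariants, and $\g_{-1}$ acts by the dual Laplacians. The algebra $\g_0$ acts naturally, up to a shift by $\frac12\dim U$ times the trace on each factor. These operators span a space which is closed under adjoints for the Fock inner product. The isomorphism $P_r\otimes P_s\cong P_{r+s}$ is $\g$-linear. When we speak of $H$-modules, we always mean the natural, unshifted action.

The irreducible $G_k$-modules $V_\la$ are indexed by the \emph{$k$-admissible} shapes. In the three cases these are defined by
\[
(\la^+)'_1+(\la^-)'_1\le k,\qquad \la'_1+\la'_2\le k,\qquad \la'_1\le k .
\]
We have
\begin{equation}\label{duality}
P_k=\bigoplus_{\la}V_\la\otimes L_k(\la).
\end{equation}
If $F(\la)=0$, then $L_k(\la)=0$. Otherwise $L_k(\la)$ is the simple quotient of the parabolic Verma module $N_k(\la)=S\otimes F(\la)$, where $\g_{-1}$ kills $F(\la)$ and $\g_0$ acts with the above shift. The $S$-modules $L_k(\la)$ are the modules of covariants, and $L_k(\varnothing)=A_k$ for $k\le R$.

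The module $N_k(\nu)$ is defined for every dominant weight $\nu$ of $H$, including those with negative entries. The usual formula for the eigenvalue of the Casimir element on $N_k(\nu)$ gives
\begin{equation}\label{casimir}
\Omega(\nu)=\sum_i\nu_i(\nu_i-2i+k'),\qquad
k'=k+1,\ \ k,\ \ 2k+2\ \text{ respectively},
\end{equation}
up to normalization and an additive constant. In case \gen\ the sum runs over the entries of both $\nu^+$ and $\nu^-$. The constant then depends on $|\nu^+|-|\nu^-|$, which is fixed by the action of the center of $\g$. So in all cases $[N_k(\nu):L_k(\kappa)]\ne0$ implies $\Omega(\nu)=\Omega(\kappa)$.

\subsection{Root systems of infinite rank and Enright's formula}
Fix $k$. To a shape $\mu$ we attach a sequence $z(\mu)$, indexed by $\Z$ in case \gen\ and by $\N$ otherwise. For $j\in\N$ put
\begin{equation}\label{z}
\begin{aligned}
&\gen && z_j=(\mu^+)'_j-j+1,\qquad z_{1-j}=k-(\mu^-)'_j+j,\\
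&\sym && z_j=\mu'_j-j+1-k/2,\\
&\alt && z_j=\mu'_j-j-k.
\end{aligned}
\end{equation}
Let $\Phi$ be the root system of type $A_\infty$, $D_\infty$ or $C_\infty$, respectively, and let $W$ be its Weyl group. The positive roots are the $e_i-e_j$ with $i<j$, together with the $-e_i-e_j$ with $i<j$ in cases \sym\ and \alt, and the $-2e_i$ in case \alt. Each $z(\mu)$ pairs integrally with all coroots. A shape $\la$ is $k$-admissible exactly when $z(\la)$ is strictly dominant.

Define a family $\B$ of finite sets, with a length function, by
\[
\begin{aligned}
&\gen && B\subset\Z,\ \ |B\cap\N|=|B\setminus\N|, &\quad \ell(B)&=\textstyle\sum_{b\in B}|b-\frac12|,\\
&\sym && B\subset\N,\ \ |B|\text{ even}, & \ell(B)&=\textstyle\sum_{b\in B}(b-1),\\
&\alt && B\subset\N, & \ell(B)&=\textstyle\sum_{b\in B}b.
\end{aligned}
\]
For $B\in\B$, let $w_B\in W$ act on strictly dominant sequences $z$ as follows. In case \gen, it places the $z_j$ with $j$ in the symmetric difference $\N\triangle B$ at the positive indices, and the other $z_j$ at the remaining indices, each in decreasing order. In the other cases, it changes the signs of the $z_b$ with $b\in B$ and then sorts the entries in decreasing order. The $w_B$ are distinct, and $w_B$ has length $\ell(B)$. They are the minimal coset representatives for the usual maximal parabolic subgroup. For a $k$-admissible $\la$, define the shape $B\cdot\la$ by
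\[
z(B\cdot\la)=w_Bz(\la).
\]

\begin{thm}\label{enright}
If $\la$ is $k$-admissible, then as $H$-modules
\[
\mathrm H_i(\g_1;L_k(\la))=\Tor_i^S(L_k(\la),\C)\cong\bigoplus_{\ell(B)=i}F(B\cdot\la).
\]
\end{thm}

This is Enright's formula \cite{E} in the form of \cite[Theorem 7.2]{CK} and \cite[Theorem 6.5]{CKW}. See \cite[Theorem 4.1]{HLT} for the statement in infinite rank, and the proof of \cite[Theorem 5.1]{HLT} for the passage to finite rank. It is also the main result of \cite{SSW}.

\subsection{Semi-invariants and canonical modules}
From now on $0\le r,s<R$, and
\[
k=r+s,\qquad u=\min(r,s).
\]
Let $d$ be any nonnegative integer in case \gen, let $d\in\{0,1\}$ in case \sym, and let $d=0$ in case \alt. Let $M_{r,d}\subset P_r$ be the space on which $G_r$ acts by $\det^d$. It equals $L_r(\la_0)$, where $\la_0$ is $((d^r),\varnothing)$, $(d^r)$ or $\varnothing$. In particular $M_{r,0}=A_r$. Put
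\[
Y=\{\text{partitions }\alpha\mid\alpha'_1\le u\},\qquad \la(\alpha)=\la_0+\widetilde\alpha .
\]
The shape $\la(\alpha)$ is $k$-admissible for every $\alpha\in Y$.

\begin{lem}\label{tor0}
We have $M_{r,d}\otimes_SA_s=\bigoplus_{\alpha\in Y}F(\la(\alpha))$. If $\beta\in Y$ is obtained by adding a box to $\alpha$, then $F(\la(\beta))\subset S_1\cdot F(\la(\alpha))$ in this module.
\end{lem}

\begin{proof}
If $d=0$ or $r=0$, the module is $A_u$ and \eqref{ideals} applies. Otherwise we are in case \gen\ or \sym. All partitions occurring in $P_r$ then have at most $r$ rows, so by Remark~\ref{functor} we may take $E$ and $E'$ of dimension $r$. Now $A_r=S$. By the first fundamental theorem for $SL_r$ or $SO_r$, the module $M_{r,d}$ is free on the $d$-th power of the determinant in $\Sym(E\otimes U)$. So \eqref{ideals} applies again.
\end{proof}

\begin{lem}\label{omega}
There is an equivariant isomorphism $\Ext^{c_r}_S(A_r,S)\cong M_{r,d}\otimes\chi^{-1}$, where
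\[
\begin{aligned}
&\gen && d=n-m, &\quad \chi&=(\det E)^{n-r}\otimes(\det E')^{m-r},\\
&\sym && d\equiv n-r+1 \pmod 2, & \chi&=(\det E)^{n-r+1},\\
&\alt && d=0, & \chi&=(\det E)^{n-2r-1}.
\end{aligned}
\]
\end{lem}

\begin{proof}
For $r=0$ use the Koszul complex. Let $r>0$, and write $\omega$ for the left side, which is the canonical module of $A_r$. It is known that $\omega\cong M_{r,d}$ as graded modules, up to a shift. In case \gen, $\omega$ is the $(n-m)$-th power of the ideal of $r$-minors of the first $r$ columns \cite[Section 8]{BV}. Inside $P_r$, this power is $M_{r,d}$ times the $d$-th power of a fixed minor of $U^*\otimes E'$. In case \sym, the class group has order two, and $A_r$ is Gorenstein exactly when $n-r$ is odd \cite{G1,G2}. The nontrivial class is that of $M_{r,1}$, which is reflexive of rank one and not cyclic. In case \alt, $A_r$ is Gorenstein \cite{KL}.

The lowest degree part of $\Hom_S(M_{r,d},\omega)\cong A_r$ is a line, so the isomorphism is equivariant up to a character. That character is determined by the generators of $\omega$, which are dual to $\Tor_{c_r}^S(A_r,\C)$. By Theorem~\ref{enright} for $L_r(\varnothing)$, this last module has shape
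\[
\big(((n-r)^{m-r},(m-r)^r),\ ((m-r)^n)\big),\quad
\big((n-r+1)^{n-r},(n-r+1-d)^r\big),\quad
\big((n-2r-1)^n\big)
\]
in the three cases. Its dual is $F(\la_0)\otimes\chi^{-1}$.
\end{proof}

\section{Combinatorics of the highest weights}\label{data}

For $B\in\B$ and $\alpha\in Y$, put
\[
F_{B,\alpha}=F(B\cdot\la(\alpha)).
\]
Here the action is the one for $k=r+s$. A $W$-orbit contains at most one strictly dominant sequence, and such a sequence has trivial stabilizer. Hence the shapes $B\cdot\la(\alpha)$ are pairwise distinct.

For $j\in\N$, define in the three cases
\[
\gamma_j=e_{d+j}-e_{1-j},\qquad \gamma_j=e_{d+2j-1}+e_{d+2j},\qquad \gamma_j=2e_j .
\]
These are pairwise orthogonal roots of maximal length in $\Phi$. Put
\begin{equation}\label{eps}
\ep_j(B)=1-\sum_{b\in B}|(\gamma_j)_b|\ \in\{1,0,-1\}.
\end{equation}
From \eqref{z} and the description of $w_B$ we obtain
\begin{align}
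z(\la(\beta))-z(\la(\alpha))&=\sum_j(\beta'_j-\alpha'_j)\gamma_j,\label{zdiff}\\
\deg(B\cdot\la(\beta))-\deg(B\cdot\la(\alpha))&=\sum_j(\beta'_j-\alpha'_j)\ep_j(B).\label{degdiff}
\end{align}
For $B\ne\varnothing$, let $h=h(B)$ be the largest $j$ with $\ep_j(B)\ne1$. Put $q=\max B$, and put $p=1-\min B$ in case \gen. Then $h$ equals $\max(p,q-d)$, $\lceil(q-d)/2\rceil$ or $q$, respectively.

\begin{lem}\label{nonzero}
Let $Y_B=\{\alpha\in Y\mid F_{B,\alpha}\ne0\}$. Then $Y_\varnothing=Y$. For $B\ne\varnothing$, the set $Y_B$ is defined by
\[
\begin{aligned}
&\gen && k+p-\alpha'_p\le m\quad\text{and}\quad k+q-\alpha'_{q-d}\le n,\\
&\sym && k+q-1-\alpha'_h\le n,\\
&\alt && 2k+q+1-2\alpha'_h\le n.
\end{aligned}
\]
Here $\alpha'_{q-d}$ is to be read as $r$ when $q\le d$. In particular, if $\alpha\in Y_B$ and $\alpha\subseteq\beta\in Y$, then $\beta\in Y_B$.
\end{lem}

\begin{proof}
The first assertion holds because $r,s<R$. Let $B\neq\varnothing$ and $z=z(\la(\alpha))$. In case \gen, the entries of $w_Bz$ with indices $1$ and $0$ are $z_{1-p}$ and $z_q$. In the other cases, the first entry is $-z_q$. By \eqref{z}, the left sides of the inequalities are the lengths of the first columns of $B\cdot\la(\alpha)$.
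\end{proof}

\begin{lem}\label{wall}
Let $\la,\kappa$ be $k$-admissible, and let $B,C\in\B$ have the same length. Suppose that $F(C\cdot\kappa)$ is nonzero and occurs in $\g\otimes F(B\cdot\la)$. Then $B=C$ and $z(\kappa)-z(\la)\in\Phi\cup\{0\}$.
\end{lem}

\begin{proof}
Put $x=w_Bz(\la)$ and $y=w_Cz(\kappa)$. An occurrence in $\g_{\pm1}\otimes F(B\cdot\la)$ means that the two shapes differ by a Pieri step. An occurrence in $\g_0\otimes F(B\cdot\la)$ means that they are equal or differ by moving one box within a partition. In all cases $\delta=y-x$ lies in $\Phi\cup\{0\}$, by \eqref{z}.

We claim that at most one wall separates $x$ from $y$. Both sequences pair with every coroot to a nonzero integer. So the wall of a root $\gamma$ can separate them only if $|\langle\delta,\gamma^\vee\rangle|\ge2$. This forces $\gamma=\pm\delta$, unless we are in case \alt\ and $\delta=\pm2e_i$. In that situation let $v$ be the unique integer strictly between $x_i$ and $y_i$. The wall of $2e_i$ separates only if $v=0$. The wall of $e_i\mp e_j$ separates only if $x_j=\pm v$. The numbers $|x_j|$ are distinct and nonzero, so at most one of these equations holds. This proves the claim.

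The numbers of walls separating $x$ and $y$ from the dominant chamber are $\ell(B)$ and $\ell(C)$. They would differ by one if exactly one wall separated $x$ from $y$. Hence $x$ and $y$ lie in the same chamber. So $w_B=w_C$ and $z(\kappa)-z(\la)=w_B^{-1}\delta$.
\end{proof}

\begin{lem}\label{positive}
Let $\kappa$ be $k$-admissible, and let $\nu\ne\kappa$ be a shape such that $F(\kappa)\neq0$ occurs in $S\otimes F(\nu)$. Then $\Omega(\kappa)>\Omega(\nu)$.
\end{lem}

\begin{proof}
One passes from $\nu$ to $\kappa$ by Pieri steps. A step which adds the boxes in positions $(i,j)$ and $(i',j')$ increases \eqref{casimir} by
\[
2(j+j'-i-i'+k'-1).
\]
Both boxes lie in the $k$-admissible shape $\kappa$. In case \gen\ this gives $i+i'\le k$, and in case \alt\ it gives $i+i'\le2k$. In case \sym\ the boxes lie in different columns, so $i+i'\le k$. Since $j+j'\ge2$, the increase is positive in each case.
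\end{proof}

\section{Tor formulas for determinantal rings}\label{tor}

Let $M=L_r(\mu)$ and $N=L_s(\nu)$. The Koszul complex of the elements $x\otimes1-1\otimes x$, with $x\in S_1$, resolves $S$ over $S\otimes S$. Its homology with coefficients in $M\otimes N$ is therefore $\Tor^S_*(M,N)$. Multiplying the $j$-th graded piece of $N$ by $(-1)^j$ turns these elements into $x\otimes1+1\otimes x$, which is the diagonal action of $\g_1$. Thus
\begin{equation}\label{diagonal}
\Tor_i^S(M,N)\cong \mathrm H_i(\g_1;M\otimes N).
\end{equation}
This isomorphism is $H$-equivariant, and $x\in S_1$ acts on the right side through $x\otimes1$.

\begin{prop}\label{general}
Let $b_\la=\dim\Hom_{G_r\times G_s}(V_\mu\otimes V_\nu,V_\la)$ for $k$-admissible $\la$. Then
\[
L_r(\mu)\otimes L_s(\nu)\cong\bigoplus_\la L_k(\la)^{\oplus b_\la},\qquad
\Tor_i^S(L_r(\mu),L_s(\nu))\cong\bigoplus_\la\bigoplus_{\ell(B)=i}F(B\cdot\la)^{\oplus b_\la}.
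\]
\end{prop}

\begin{proof}
The first formula is the usual seesaw identity: take the multiplicity space of $V_\mu\otimes V_\nu$ in $P_r\otimes P_s=P_k$ and use \eqref{duality}. The second follows from the first, \eqref{diagonal} and Theorem~\ref{enright}.
\end{proof}

Apply this to $M_{r,d}$ and $A_s$. Comparing the case $i=0$ with Lemma~\ref{tor0}, we find
\begin{equation}\label{decomp}
M_{r,d}\otimes A_s=\bigoplus_{\alpha\in Y}L_\alpha,\qquad L_\alpha\cong L_k(\la(\alpha)).
\end{equation}
The summands are pairwise nonisomorphic, so they are orthogonal for the Fock inner product. Let $\pi_\beta$ be the projection onto $L_\beta$, and define
\[
\varphi_{\beta\alpha}\colon\g\otimes L_\alpha\longrightarrow L_\beta,\qquad
\xi\otimes v\longmapsto\pi_\beta\big((\xi\otimes1)v\big).
\]
This map is $\g$-linear, because $[\eta\otimes1+1\otimes\eta,\xi\otimes1]=[\eta,\xi]\otimes1$. Its restriction to $\g_1\otimes L_\alpha$ induces the corresponding component of the action of $S_1$ on \eqref{diagonal}.

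\begin{prop}\label{split}
Let $\alpha,\beta\in Y$ differ by adding or removing one box. If the dimensions of $E$ and $E'$ are large enough in terms of $r,s,d,\alpha,\beta$, then $\varphi_{\beta\alpha}$ is a split surjection of $\g$-modules.
\end{prop}

\begin{proof}
If $\beta\supset\alpha$, then $\varphi_{\beta\alpha}\ne0$ by Lemma~\ref{tor0}, since it induces a nonzero map on $\Tor_0$. The space of operators $\xi\otimes1$ is closed under adjoints and \eqref{decomp} is orthogonal, so $\varphi_{\alpha\beta}\ne0$ as well. Hence $\varphi_{\beta\alpha}$ is surjective in both situations.

Put $\la=\la(\alpha)$, $\kappa=\la(\beta)$ and $X=\g\otimes L_\alpha$. We claim that $[X:L_\beta]\le1$. The module $X$ is a quotient of $\g\otimes N_k(\la)$. The latter has a filtration with quotients $N_k(\nu)$, where $\nu$ runs over the highest weights of the $H$-module $\g\otimes F(\la)$, with multiplicities. Since $\deg\kappa=\deg\la\pm1$, Pieri's rule shows that $\kappa$ occurs once among the $\nu$. Suppose that $\nu\ne\kappa$ and $[N_k(\nu):L_\beta]\ne0$. Then $\Omega(\nu)=\Omega(\kappa)$, and $F(\kappa)$ occurs in $N_k(\nu)$. By Lemma~\ref{positive}, $\nu$ is not a shape, so it has a negative entry.

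Now $\nu-\la$ is a weight of $\g$, so the absolute values of its entries add up to at most two. As $\nu$ is dominant, a negative entry can occur only in the last two positions for $E$ or $E'$. Such an entry, in position $i$, contributes at least $2i-k'$ to \eqref{casimir}. The contribution of the nonnegative entries is bounded independently of the dimensions. Thus $\Omega(\nu)>\Omega(\kappa)$ in large dimensions. This contradiction proves the claim.

The duality of category $\mathcal O$ fixes the simple modules and commutes with tensoring by $\g$ (cf.\ \cite[Section 3.2]{Hu}). So $X$ is self-dual, and the surjection $\varphi_{\beta\alpha}$ gives an injection $\iota\colon L_\beta\to X$. If $\varphi_{\beta\alpha}\iota$ were zero, then $[X:L_\beta]\ge2$. Therefore $\varphi_{\beta\alpha}\iota$ is an automorphism of $L_\beta$.
\end{proof}

For $B\in\B$ and $\alpha,\beta\in Y$, write $\alpha\to_B\beta$ if
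\[
\beta'=\alpha'+\ep_j(B)e_j\quad\text{for some $j$ with }\ep_j(B)\ne0 .
\]
Write $\alpha\preceq_B\beta$ if, for every $j$, the difference $\beta'_j-\alpha'_j$ is a nonnegative multiple of $\ep_j(B)$. In words, the columns with $\ep_j=1$ may grow, those with $\ep_j=-1$ may shrink, and those with $\ep_j=0$ are fixed.

\begin{thm}\label{main}
There is a decomposition of $H$-equivariant $S$-modules
\[
\Tor_i^S(M_{r,d},A_s)=\bigoplus_{\ell(B)=i}T_B,\qquad T_B=\bigoplus_{\alpha\in Y_B}F_{B,\alpha}.
\]
The sum of these modules over all $i$ is multiplicity free. For $\alpha\in Y_B$ we have
\[
S_1\cdot F_{B,\alpha}=\bigoplus_{\alpha\to_B\beta}F_{B,\beta},\qquad
S\cdot F_{B,\alpha}=\bigoplus_{\alpha\preceq_B\beta}F_{B,\beta}.
\]
For $d=0$ this describes $\Tor_i^S(A_r,A_s)$.
\end{thm}

\begin{proof}
The decomposition as an $H$-module follows from \eqref{diagonal}, \eqref{decomp} and Theorem~\ref{enright}. It is multiplicity free because the shapes $B\cdot\la(\alpha)$ are distinct.

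Suppose that $0\ne F_{C,\beta}\subset S_1\cdot F_{B,\alpha}$. Then $\ell(C)=\ell(B)$. By Lemma~\ref{wall}, $C=B$ and the sequence \eqref{zdiff} is zero or a root. The $\gamma_j$ are orthogonal and of maximal length, so $\alpha$ and $\beta$ differ by at most one box. The degree increases by one, and so \eqref{degdiff} gives $\alpha\to_B\beta$. In particular $T_B$ is an $S$-submodule.

Conversely, let $\alpha\to_B\beta$ and $i=\ell(B)$. To prove that $F_{B,\beta}\subset S_1\cdot F_{B,\alpha}$, we may enlarge the dimensions while keeping $r,s,d$ fixed, by Remark~\ref{functor}. Proposition~\ref{split} then shows that
\[
(\varphi_{\beta\alpha})_*\colon \mathrm H_i(\g_1;\g\otimes L_\alpha)\longrightarrow \mathrm H_i(\g_1;L_\beta)
\]
is surjective. Put $Q=(\g/\g_1)\otimes L_\alpha$. Since $\g_1$ is abelian, there is an exact sequence of $H$-modules
\begin{equation}\label{les}
\g_1\otimes \mathrm H_i(\g_1;L_\alpha)\longrightarrow \mathrm H_i(\g_1;\g\otimes L_\alpha)\longrightarrow \mathrm H_i(\g_1;Q).
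\end{equation}
The module $Q$ is an extension of $\g_{-1}\otimes L_\alpha$ by $\g_0\otimes L_\alpha$, where $\g_1$ acts trivially on the first factors. Hence each constituent of $\mathrm H_i(\g_1;Q)$ occurs in some $\g_j\otimes F_{C,\alpha}$ with $j\le0$ and $\ell(C)=i$.

On the other hand, suppose that $F_{B,\beta}$ occurs in $\g_j\otimes F_{C,\alpha}$ with $\ell(C)=i$. Lemma~\ref{wall} gives $C=B$, and then \eqref{degdiff} gives $j=1$. So $F_{B,\beta}$ does not occur in the last term of \eqref{les}, and in the first term it can occur only in $\g_1\otimes F_{B,\alpha}$. It follows that the image of $\g_1\otimes F_{B,\alpha}$ in $\mathrm H_i(\g_1;L_\beta)$ contains $F_{B,\beta}$. This image is a projection of $S_1\cdot F_{B,\alpha}$. As $\Tor_i$ is multiplicity free, we conclude that $F_{B,\beta}\subset S_1\cdot F_{B,\alpha}$.

It remains to describe $S\cdot F_{B,\alpha}$. A chain of arrows from $\alpha$ to $\beta$ gives $\alpha\preceq_B\beta$. Conversely, let $\alpha\preceq_B\beta$ with $\alpha,\beta\in Y_B$. Add boxes one at a time to pass from $\alpha$ to the union $\alpha\cup\beta$ of the diagrams, and then remove boxes one at a time to reach $\beta$. Every step is an arrow, and all intermediate partitions lie in $Y_B$ by Lemma~\ref{nonzero}.
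\end{proof}

\begin{cor}\label{lattice}
Let $B\in\B$.
\begin{itemize}
\item[i.] The equivariant submodules of $T_B$ correspond to the subsets of $Y_B$ which are upward closed for $\preceq_B$.
\item[ii.] The module $T_B$ is minimally generated by the $F_{B,\alpha}$ with $\alpha$ minimal in $(Y_B,\preceq_B)$.
\item[iii.] The indecomposable equivariant summands of $T_B$ are obtained by fixing the values of the $\alpha'_j$ for which $\ep_j(B)=0$.
\end{itemize}
\end{cor}

\begin{proof}
The first two parts follow at once from Theorem~\ref{main}. The indecomposable summands correspond to the connected components of $Y_B$ under the arrows. Arrows preserve the columns with $\ep_j(B)=0$. If $\alpha,\beta\in Y_B$ agree in these columns, then adding boxes one at a time connects each of them to $\alpha\cup\beta$ within $Y_B$.
\end{proof}

\begin{ex}
Take case \gen\ with $r=s=1$ and $d=0$, so that $Y$ consists of the one-row partitions $(j)$, $j\ge0$. The only set of length one is $B=\{0,1\}$, and we recover
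\[
\p_1/\p_1^2=F((1^3),(1^3))\oplus\bigoplus_{j\ge1}F((j,1),(j,1)).
\]
Here $\ep_1(B)=-1$. The arrow $(1)\to_B(0)$ is the Laplace expansion of the $3$-minors.

The sets of length two are $\{0,2\}$ and $\{-1,1\}$. The first has $\ep_1=\ep_2=0$, and
\[
T_{\{0,2\}}=F((2,1,1),(1^4))\ \oplus\ F((2,2),(1^4))\ \oplus\ \Big(\bigoplus_{j\ge2}F((j,2),(j,1,1))\Big)
\]
is a direct sum of three $S$-modules. The second set gives the same shapes with $E$ and $E'$ exchanged. For $2\times4$ matrices, the middle summand is one-dimensional and corresponds to the Pl\"ucker relation.
\end{ex}

\section{Ext formulas and associated primes}\label{appl}

\begin{thm}\label{ext}
Let $d$ and $\chi$ be as in Lemma~\ref{omega}, and form the modules $T_B$ with this $d$. Then, as equivariant $S$-modules,
\[
\Ext^i_S(A_r,A_s)\cong\bigoplus_{\ell(B)=c_r-i}T_B\otimes\chi^{-1}.
\]
In particular $\Ext^*_S(A_r,A_s)$ is multiplicity free, and Corollary~\ref{lattice} applies to it.
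\end{thm}

\begin{proof}
Since $A_r$ is Cohen--Macaulay, the dual of its equivariant minimal free resolution resolves $\omega=\Ext^{c_r}_S(A_r,S)$. Hence $\Ext^i_S(A_r,A_s)\cong\Tor^S_{c_r-i}(\omega,A_s)$. Now apply Lemma~\ref{omega} and Theorem~\ref{main}.
\end{proof}

To find the associated primes we need to read the support of a module from its character. For a shape $\mu$, let $b_t(\mu)$ be the number of boxes of $\mu^+$ below row $t$ in case \gen, of $\mu$ below row $t$ in case \sym, and of $\mu$ below row $2t$ in case \alt.

\begin{lem}\label{support}
Let $T$ be a finitely generated equivariant $S$-module whose constituents are of the form $F(\mu)$. Then $T$ is supported in $V(\p_t)$ if and only if $b_t$ is bounded on its constituents.
\end{lem}

\begin{proof}
Suppose that a power of $\p_t$ kills $T$. Then $T$ has a finite filtration whose factors are quotients of modules $A_t\otimes V$, with $V$ a finite-dimensional polynomial representation. By \eqref{ideals} and the Littlewood--Richardson rule, $b_t$ is bounded.

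Otherwise the support is $V(\p_v)$ for some $v>t$. The quotient of $T/\p_vT$ by its $A_v$-torsion is then nonzero, equivariant and torsion-free. Multiply one of its highest weight vectors by the powers of a highest weight vector of $F(\widetilde{(1^v)})\subset A_v$. This gives constituents on which $b_t$ is unbounded.
\end{proof}

\begin{prop}\label{assT}
We have $\Ass T_\varnothing=\{\p_u\}$. For $B\ne\varnothing$,
\[
\Ass T_B=\{\,\p_t\mid t=\alpha'_{h(B)}\text{ for some }\alpha\in Y_B\,\}.
\]
\end{prop}

\begin{proof}
For $B=\varnothing$ we use the conventions $h=0$ and $\alpha'_0=u$ in this proof. Fix $\alpha\in Y_B$ and put $t=\alpha'_h$. We show that $S\cdot F_{B,\alpha}$ has support $V(\p_t)$.

The shapes $B\cdot\la(\beta)$ and $\la(\beta)$ agree outside a finite set of columns which depends only on $B$. For $\beta\in Y_B$ all their columns have length at most $n$. So $b_v(B\cdot\la(\beta))$ is bounded on a subset of $Y_B$ if and only if the number of boxes of $\beta$ below row $v$ is bounded on it.

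If $\alpha\preceq_B\beta$, then $\beta'_h\le t$. Thus all boxes of $\beta$ below row $t$ lie in columns $j<h$, and their number is bounded. If $t>0$, then for every large $J$ we may lengthen the columns $h+1,\dots,J$ of $\alpha$ to length $t$. The resulting $\beta$ lies in $Y_B$ and satisfies $\alpha\preceq_B\beta$, and its $t$-th row has length at least $J$. Theorem~\ref{main} and Lemma~\ref{support} now show that the support is $V(\p_t)$. Hence $\p_t\in\Ass T_B$.

Conversely, an associated prime $\p$ of $T_B$ is $H$-stable, since $H$ is connected. The submodule killed by $\p$ is equivariant and has support $V(\p)$. It is a finite sum of modules $S\cdot F_{B,\alpha}$, so one of them has support $V(\p)$.
\end{proof}

\begin{thm}\label{ass}
The modules $\Tor_0^S(A_r,A_s)$ and $\Ext^{c_r}_S(A_r,A_s)$ have the single associated prime $\p_u$. Every associated prime of the other Tor and Ext modules is some $\p_t$ with $0\le t\le u$. For such a $t$, put $w=r+s-t$.
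\begin{itemize}
\item[i.] For $i<c_r$, the prime $\p_t$ is associated to $\Ext^i_S(A_r,A_s)$ if and only if $i\ge c_r-c_w$.
\item[ii.] Assume that we are in case \sym, in case \alt, or in case \gen\ with $m=n$. For $i\ge1$, the prime $\p_t$ is associated to $\Tor_i^S(A_r,A_s)$ if and only if $i\le c_w$.
\item[iii.] Assume that we are in case \gen\ with $m<n$, and that $s\le r$. Put $q_0=\max(n-w,0)$. The prime $\p_t$ is associated to $\Tor_1^S(A_r,A_s)$ if and only if $w<m$. For $i\ge2$, it is associated to $\Tor_i^S(A_r,A_s)$ if and only if $i\le q_0\min(m-r,q_0-1)$.
\end{itemize}
\end{thm}

\begin{proof}
The first two assertions follow from Proposition~\ref{assT}. Let $B\ne\varnothing$. The inequalities of Lemma~\ref{nonzero} are lower bounds on columns of index at most $h$. So $\p_t\in\Ass T_B$ if and only if they hold for
\[
\alpha'_1=\dots=\alpha'_{h-1}=u,\qquad \alpha'_h=t .
\]

In case \sym\ the condition is $q\le n-w+1$. In case \alt\ it is $q\le n-2w-1$. The possible values of $\ell(B)$ are the nonempty sums of distinct elements of $\{1,\dots,n-w\}$ and of $\{1,\dots,n-2w-1\}$, respectively. In both cases these are $1,\dots,c_w$, whatever the value of $d$.

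In case \gen, Frobenius coordinates identify $B$ with a partition $\theta$ of $\ell(B)$ which has $p$ rows and $q$ columns. Its arm lengths are the $b-1$ with $b\in B\cap\N$, and its leg lengths are the $-b$ with $b\in B\setminus\N$. Suppose first that $d=n-m$. The inequality involving $\alpha'_h$ reads $\max(p,q-d)\le m-w$. It implies both inequalities, because $\alpha'_p$ and $\alpha'_{q-d}$ are at least $t$. So the condition is that $\theta$ fit in an $(m-w)\times(n-w)$ rectangle, and the possible lengths are again $1,\dots,c_w$. With Theorems~\ref{main} and~\ref{ext}, this proves (i) and (ii).

For (iii) we have $d=0$ and $u=s$. The condition becomes
\[
q\le p\le m-w\qquad\text{or}\qquad p<q\le n-w,\ \ p\le m-r .
\]
For $i=1$ we have $p=q=1$, and the condition is $w<m$. Since $r\le w$ and $m<n$, either alternative implies $i\le pq\le q_0\min(m-r,q_0-1)$. Conversely, let $i\ge2$ satisfy this bound. The partition of $i$ whose rows all have length $q_0$, except possibly the last, satisfies the second alternative.
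\end{proof}

\begin{cor}
Let $1\le r<R$ and $0\le i\le c_r$. The $A_r$-module $\Ext^i_S(A_r,A_r)$ is torsion-free if and only if $i<c_r-c_{r+1}$ or $i=c_r$. For generic matrices the first inequality reads $i<m+n-2r-1$.
\end{cor}

\begin{proof}
Torsion-freeness means that no $\p_t$ with $t<r$ is associated. Among these $t$, the condition in Theorem~\ref{ass}(i) is weakest for $t=r-1$.
\end{proof}

\begin{rem}
The arguments use characteristic zero throughout. They do not determine the depths of these modules in general, nor the products on $\Tor^S_*(A_r,A_s)$ and $\Ext^*_S(A_r,A_r)$.
\end{rem}

\end{document}
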